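\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\rr}{\tilde r}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Restricted online Ramsey numbers for cycles, paths and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Builder points at edges of $K_N$, one per round, and Painter colours them, until a red copy of $G$ or a blue copy of $H$ appears. In the restricted version of this game $N$ is the Ramsey number of $G$ and $H$, so Builder has no spare vertex. We prove that he wins within $O(N)$ rounds for every pair of cycles and for every pair of paths, with an absolute constant. For cycles this answers a question of Adamski, Bednarska-Bzd\c ega and Bla\v zej. We also show that $O(N)$ rounds suffice for matchings in $t$ colours, with a constant independent of $t$. This removes the factor $\log t$ from the bound of Briggs and Cox and answers a question of Dvo\v r\'ak.
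\end{abstract}

\section{Introduction}

Fix graphs $G,H$ and an integer $N$ not smaller than the Ramsey number $R(G,H)$. Two players, Builder and Painter, play on the edges of $K_N$. A round consists of Builder selecting an edge and Painter making it red or blue. Builder wins once the coloured edges contain a red $G$ or a blue $H$. The \emph{restricted online Ramsey number} $\rr(G,H;N)$ is the least number of rounds in which he can be sure to win. The definition extends to $t$ colours in the obvious way. The game on an infinite board goes back to Beck \cite{beck} and to Kurek and Ruci\'nski \cite{kr}, and the restricted game was introduced by Conlon, Fox, Grinshpun and He \cite{cfgh}. We are interested in the smallest board, $N=R(G,H)$. If Builder has to announce all his edges in advance, the number of edges he needs on this board is the \emph{restricted size Ramsey number} $r^*(G,H)$. Thus $\rr(G,H;N)\le r^*(G,H)\le\binom N2$.

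Let $C_n$ and $P_n$ be the cycle and the path on $n$ vertices. Rosta \cite{rosta} and Faudree and Schelp \cite{fs} proved that for $3\le k\le n$
\begin{equation}\label{formula}
R(C_n,C_k)=\begin{cases}
2n-1&\text{if $k$ is odd},\\
n+k/2-1&\text{if $k$ and $n$ are even},\\
\max\{n+k/2-1,\,2k-1\}&\text{if $k$ is even and $n$ is odd},
\end{cases}
\end{equation}
except that $R(C_3,C_3)=R(C_4,C_4)=6$. With spare vertices, linearly many edges are enough. For instance, a sparse random graph on $(1+\varepsilon)R(C_n,C_n)$ vertices has a monochromatic $C_n$ in every colouring \cite{aps}, and a similar result holds for paths \cite{letzter}. Without spare vertices this fails: \L uczak, Polcyn and Rahimi \cite{lpr} showed that $r^*(C_n,C_k)=\lceil (n+1)(2n-1)/2\rceil$ for fixed odd $k$ and large $n$. Adamski, Bednarska-Bzd\c ega and Bla\v zej \cite{abb} proved that for fixed $k$ the game on the infinite board lasts at most $3n+o(n)$ rounds. They pointed to the quadratic bound from \cite{lpr} and raised the following problem.

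\begin{problem}[\cite{abb}]
How long does the game for $C_n$ and $C_k$ last if Builder may use only $R(C_n,C_k)$ vertices?
\end{problem}

It lasts at least $n$ rounds, since Painter may use only red. We show that this is the right order for all pairs of cycles.

\begin{theorem}\label{cycles}
There is an absolute constant $c$ such that for all $3\le k\le n$ and $N=R(C_n,C_k)$
$$\rr(C_n,C_k;N)\le cn.$$
\end{theorem}

Gerencs\'er and Gy\'arf\'as \cite{gg} proved that $R(P_n,P_k)=n+\lf k/2\rf-1$ for $2\le k\le n$. On the infinite board $2n+2k$ rounds suffice \cite{gkp}. On the smallest board we obtain the same order.

\begin{theorem}\label{paths}
There is an absolute constant $c$ such that for all $2\le k\le n$ and $N=R(P_n,P_k)$
$$\rr(P_n,P_k;N)\le cn.$$
\end{theorem}

Here too Builder must adapt to Painter's answers, because $r^*(P_n,P_k)\ge \lf k/2\rf N/2$. Indeed, suppose that a graph on $N$ vertices has a vertex of degree less than $\lf k/2\rf$. Put this vertex and its neighbours into a set of size $\lf k/2\rf$, and colour blue exactly the edges leaving the set. Then there is no red $P_n$ and no blue $P_k$. Theorems \ref{cycles} and \ref{paths} are proved in Section \ref{seccycles}.

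For matchings the Ramsey number is known for any number $t\ge2$ of colours. By a theorem of Cockayne and Lorimer \cite{cl},
\begin{equation}\label{cl}
R(m_1K_2,\dots,m_tK_2)=s+m+1,\quad\text{where } m=\max_i m_i,\ \ s=\sum_{i=1}^t(m_i-1).
\end{equation}
Briggs and Cox \cite{bc} proved that on $N=s+m+1$ vertices Builder wins within $O(N\log t)$ rounds. Dvo\v r\'ak \cite{dv} proved that he needs at least $3(s+1)-N$ rounds, which lies between $N/2$ and $2N$. He showed that this is exact for matchings of equal sizes in two or three colours, and left the following open.

\begin{problem}[\cite{dv}]
Let $m_1=\dots=m_t=m$, with $t$ and $m$ large. Is the length of the game closer in magnitude to the upper bound or to the lower bound?
\end{problem}

We prove that the lower bound has the correct order, whatever the sizes of the matchings are.

\begin{theorem}\label{matchings}
For all $t\ge2$, all $m_1,\dots,m_t\ge1$ and $N=R(m_1K_2,\dots,m_tK_2)$
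$$\rr(m_1K_2,\dots,m_tK_2;N)\le 2100N.$$
\end{theorem}

The proof is in Section \ref{secmatch}. Our constants are far from the lower bounds, and we do not determine the optimal ones.

\section{Preliminaries}

The board is always $K_N$, and all constants hidden in $O(\cdot)$ are absolute. Builder may name an edge whose colour is known. We count this as a round, so our upper bounds remain valid. Every statement about red and blue may also be used with the colours exchanged.

We write $|C|$ for the number of vertices of a cycle or a tree $C$. A \emph{$d$-chord} of a cycle joins two vertices at distance $d$ along the cycle. Let $xx'$ be an edge of a monochromatic cycle $C$ and let $u\notin V(C)$. If $ux$ and $ux'$ have the colour of $C$, then we can \emph{insert} $u$ into $xx'$, that is, replace $xx'$ with the path $xux'$.

Exchanges of crossing edges, short chords and alternating paths are the usual tools in proofs of \eqref{formula}; see \cite{fs,karolyi,rosta}. Our task is to arrange them so that a step of the argument costs a constant number of rounds on average. The basic step is the following.

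\begin{lemma}\label{switch}
Let $e_1,e_2,e_3$ be distinct edges of a red cycle $C$, and let $a,b$ be distinct vertices outside $C$. Within $12$ rounds Builder obtains one of the following:
\begin{enumerate}[(i)]
\item an end of some $e_i$ which is joined to both $a$ and $b$ by blue edges;
\item an insertion of $a$ or $b$ into some $e_i$;
\item a red cycle on $V(C)\cup\{a,b\}$ containing every edge of $C$ other than $e_1,e_2,e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient $C$ and write $e_i=x_iy_i$, where $y_i$ follows $x_i$. Builder selects all edges between $\{a,b\}$ and the ends of the three edges. If (i) fails, then for every such end $x$ we can fix $g(x)\in\{a,b\}$ joined to $x$ by a red edge. If $g(x_i)=g(y_i)$ for some $i$, we have (ii). Otherwise there are $i\ne j$ with, say, $g(x_i)=g(x_j)=a$ and $g(y_i)=g(y_j)=b$. Then $e_i$ and $e_j$ are disjoint. Replacing them with the paths $x_iax_j$ and $y_iby_j$ gives (iii).
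\end{proof}

\section{Tools for the game on cycles}

We need three lemmata. The first one gives a long monochromatic cycle, the second shortens a cycle to a prescribed length, and the third makes it grow.

\begin{lemma}\label{long}
Let $5\le k\le n$, $N\ge n+k/2-1$ and $N\ge30$. Within $O(N)$ rounds Builder obtains a red cycle of length at least $n$ or a blue cycle of length at least $k$.
\end{lemma}

\begin{proof}
Since $N-2\ge n\ge k$, any monochromatic cycle on at least $N-2$ vertices will do.

\head{Stage 1.} Builder covers the board with a red cycle and a blue cycle. This stage follows the classical arguments of \cite{gg,gy}.

First he builds a Hamilton path made of a red segment followed by a blue segment, either of which may be trivial. To add a vertex $x$, he selects $xv$, where $v$ is the common vertex of the segments. Say $xv$ is red. If the blue segment is trivial, he appends $x$. Otherwise he selects $xv'$, where $v'$ is the second vertex of the blue segment, and puts $x$ between $v$ and $v'$. In both cases the path keeps its form. When the path is complete, he joins its ends. Unless the resulting cycle is monochromatic, it consists of a red arc and a blue arc with common ends $a,b$. He selects $ab$, and by symmetry we assume that it is red.

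Now there is a red cycle $C$ with an edge $ab$, and a blue path $Q$ from $a$ to $b$ whose inner vertices are exactly the vertices outside $C$. For the moment we allow $C$ to be the single edge $ab$. If $Q$ has at most two inner vertices, we are done. Otherwise let $a',b'$ be the neighbours of $a,b$ on $Q$. Builder selects $ab'$, $b'a'$ and $a'b$. If all three are red, he extends $C$ by the path $ab'a'b$ and repeats the step with $a',b'$ in place of $a,b$. If one of them is blue, it closes a blue cycle $D$ through all inner vertices of $Q$, and the stage ends. If $C$ is still a single edge, then $|D|\ge N-2$ and we are done. The stage takes $O(N)$ rounds.

\head{Stage 2.} We have a red cycle $C$ and a blue cycle $D$ which together cover the board. Put
$$Z=V(C)\cap V(D),\qquad X=V(C)\setminus Z,\qquad Y=V(D)\setminus Z.$$
We show that as long as $|C|<n$ and $|D|<k$, Builder can add new vertices to one of the cycles within $12$ rounds, without removing any vertex from it. This increases $|Z|$, so it happens at most $N$ times.

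Call an edge of $C$ or $D$ \emph{free} if it has no end in $Z$. The number of free edges of $C$ equals $|C|-2|Z|$ plus the number of edges of $C$ inside $Z$, and likewise for $D$. Since $|C|+|D|=N+|Z|$ and $2N\ge 2n+k-2$, we have
\begin{align*}
|C|-2|Z|&=2N-|C|-2|D|\ge n-k+1\ge1,\\
|D|-2|Z|&=2N-2|C|-|D|\ge1.
\end{align*}
Hence both cycles have a free edge.

\head{Case 1.} One of the cycles, say $C$, has at least three free edges.

Builder applies Lemma \ref{switch} to three of them and to the ends $a,b$ of a free edge of $D$. Outcome (i) is an insertion into $D$, and the other outcomes enlarge $C$.

\head{Case 2.} Each cycle has at most two free edges.

Then $D$ has at most one edge inside $Z$. Moreover $|C|,|D|\le2|Z|+2$, so $N\le 3|Z|+4$ and $|X|\ge|Z|+1\ge9$. At most four vertices of $X$ are ends of free edges, and at most four are neighbours on $C$ of the ends of an edge of $D$ inside $Z$. So there is $y\in X$ such that both its neighbours on $C$ lie in $Z$, and all their neighbours on $D$ lie in $Y$.

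Let $xx'$ and $ww'$ be free edges of $C$ and $D$, respectively. Builder selects the six edges between $\{x,x',y\}$ and $\{w,w'\}$. Assume that this allows no insertion into $xx'$ or $ww'$. Then each of $x,x',y$ has a red edge to $\{w,w'\}$, and neither $w$ nor $w'$ has red edges to both $x$ and $x'$. So we can name the vertices in such a way that
$$xw,\ x'w',\ yw\ \text{ are red},\qquad x'w,\ xw'\ \text{ are blue}.$$
Orient $C$ so that $x'$ follows $x$, and $D$ so that $w'$ follows $w$. Let $z\in Z$ follow $y$ on $C$, and let $u\in Y$ follow $z$ on $D$. Builder selects $zx'$, $ux$ and $ux'$.

If $zx'$ is red, he replaces the edges $xx'$ and $yz$ of $C$ with $xwy$ and $x'z$. So let $zx'$ be blue. If $ux'$ is blue, he inserts $x'$ into the edge $zu$ of $D$. If $ux'$ and $ux$ are both red, he inserts $u$ into $xx'$. In the remaining case $ux$ is blue, and he replaces the edges $ww'$ and $zu$ of $D$ with the paths $wx'z$ and $w'xu$. In every case one of the cycles grows.
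\end{proof}

\begin{lemma}\label{short}
Let $n\ge100$ and $n-3\le k\le 2\lf n/2\rf+1$. If $n$ is odd, assume that $N\ge2k-1$. Suppose there is a red cycle of length at least $n$ on the board. Then within $O(N)$ rounds Builder obtains a red $C_n$ or a blue $C_k$.
\end{lemma}

\begin{proof}
We assume throughout that Painter does not create a red $C_n$. We start with an observation.

\smallskip
$(*)$ \emph{If $p\ge9$ and all edges of the form $v_iv_{i+2}$ and $v_iv_{i+3}$ among distinct vertices $v_0,\dots,v_p$ are blue, then these vertices span a blue $C_{p+1}$.}
\smallskip

\noindent Such a cycle is formed by the paths $v_4v_1v_3v_0v_2v_5$ and $v_{p-4}v_{p-1}v_{p-3}v_pv_{p-2}v_{p-5}$ together with the edges $v_iv_{i+2}$ for $4\le i\le p-6$.

Builder selects all 2-chords and 3-chords of the red cycle. Whenever one of them is red and the shortcut along it leaves at least $n$ vertices, he takes the shortcut and selects the new 2-chords and 3-chords. There are at most five of these, so the whole procedure takes $O(N)$ rounds. Let $C=v_0v_1\dots v_{q-1}$ be the final cycle, with indices modulo $q$. Then $q>n$ and all 2-chords of $C$ are blue. If $q\ge n+2$, then all 3-chords are blue as well, and $(*)$ gives a blue $C_k$. So let $q=n+1$. Note that $0\le q-k\le4$.

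Builder selects all 4-chords of $C$. Among any eight consecutive vertices $v_i,\dots,v_{i+7}$ there is a blue 4-chord, since otherwise the red path
$$v_iv_{i+4}v_{i+5}v_{i+1}v_{i+2}v_{i+3}v_{i+7}$$
would give a red $C_n$. A blue 4-chord can replace two consecutive 2-chords. Using $q-k$ disjoint groups of eight vertices, we get the following.

\smallskip
$(**)$ \emph{If a blue cycle on $V(C)$ contains all 2-chords lying within some $32$ consecutive vertices of $C$, then there is a blue $C_k$.}
\smallskip

If $q$ is odd, then the 2-chords form a single cycle and $(**)$ applies. So let $q$ be even. Then $n$ is odd, $k<q$ and $N\ge2k-1$. The 2-chords form two disjoint blue cycles of length $q/2<k$, and Builder inserts new vertices into them one at a time. While both are shorter than $k$, there is a vertex $u$ outside them, and each of them still contains a 2-chord of $C$. Builder takes one such chord from each cycle and joins $u$ to their four ends. If insertions are always possible, one of the cycles reaches length exactly $k$ within $O(N)$ rounds. Otherwise some $u\notin V(C)$ has red edges to two vertices of $C$ with indices of different parity.

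\head{Case 1.} These vertices are adjacent on $C$, say they are $v_{q-1}$ and $v_0$.

Then $uv_0v_1\dots v_{q-1}$ is a red cycle of length $n+2$, so all edges $v_iv_{i+3}$ with $0\le i\le q-4$ are blue. By $(*)$ there is a blue $C_k$.

\head{Case 2.} These vertices are $v_0$ and $v_j$, where $j$ is odd and $3\le j\le q-3$.

Builder selects $v_1v_{j+3}$ and $v_3v_{j+1}$. Both are blue, because each of the cycles
$$uv_0v_{q-1}\dots v_{j+3}\,v_1v_2\dots v_j\qquad\text{and}\qquad uv_0v_{q-1}\dots v_{j+1}\,v_3v_4\dots v_j$$
has length $n$, and all its other edges are red. Take the two original cycles of 2-chords and replace $v_1v_3$ and $v_{j+1}v_{j+3}$ with these two blue edges. We get a blue cycle on $V(C)$ that contains all 2-chords but two. Since $q>100$, we can apply $(**)$.
\end{proof}

\begin{lemma}\label{grow}
Let $3\le k\le n$ and $N\ge n+k/2-1$. If $k$ is odd, assume that $N\ge2n-1$. Suppose there is a red cycle of length $q$ on the board, where $2\lf k/2\rf+1\le q\le n$.
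\begin{enumerate}[(i)]
\item Within $O(N)$ rounds Builder obtains a blue $C_k$, a red $C_n$ or a red $C_{n+1}$.
\item If $q\ge k+2$ and $q\equiv n\pmod 2$, then within $O(N)$ rounds he obtains a blue $C_k$ or a red $C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Builder enlarges the red cycle $C$ by one or two vertices at a time and stops when $|C|\ge n$. Let $W$ be the set of vertices outside $C$. While $|C|<n$, we have $|W|\ge\lceil k/2\rceil$, and $|W|\ge n$ if $k$ is odd.

\head{Finding blue edges.} For odd $k$, Builder will sometimes need a blue edge inside $W$. For this purpose he keeps a partition of $W$ into red paths, which are trivial at the beginning. To find a blue edge, he joins ends of two different paths, merges them if the edge is red, and repeats. If only one path is left, he selects the edge between its first and its $n$th vertex. This edge is blue or completes a red $C_n$. Removing a vertex from $W$ increases the number of paths by at most one. So all searches together take $O(N)$ rounds, plus one round per search.

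\head{Frames.} A \emph{frame} is a family of vertex-disjoint blue paths, possibly trivial, with the following properties.
\begin{enumerate}[(a)]
\item The paths contain exactly $\lceil k/2\rceil$ vertices of $W$, and all their ends lie in $W$.
\item Every vertex of $C$ on a path has both its neighbours on that path in $W$. We call such a vertex a \emph{connector}.
\item The paths have no edge inside $W$ if $k$ is even, and exactly one if $k$ is odd.
\end{enumerate}
A frame with $p$ paths has $\lf k/2\rf-p$ connectors. Hence the number of edges of $C$ not incident to a connector is at least
\begin{equation}\label{three}
|C|-2\big(\lf k/2\rf-1\big)\ge3.
\end{equation}

Builder starts with a frame consisting of trivial paths and, for odd $k$, one blue edge. In a \emph{step} he takes ends $a,b$ of two different paths of the frame, or the two ends of the path if there is only one. He applies Lemma \ref{switch} to $a,b$ and to three edges of $C$ not incident to a connector.

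In outcome (i) of that lemma he gains a connector. It merges two paths of the frame, or closes the only path into a blue cycle of length $\lceil k/2\rceil+\lf k/2\rf=k$.

In the other outcomes one or both of $a,b$ move from $W$ to $C$. If still $|C|<n$, he repairs the frame. By \emph{deleting} a vertex we mean removing it from its path together with the adjacent connectors. He deletes the vertices that have moved. If this destroys the edge required in (c), he finds a new blue edge $uu'$ inside $W$, deletes $u$ and $u'$ if they are in the frame, and adds $uu'$ as a new path. Finally he restores (a), either by adding trivial paths or by deleting one vertex of $W$ other than $u,u'$. A repair deletes at most five vertices, so it loses at most ten connectors.

There are at most $n$ steps that enlarge $C$, and therefore at most $k/2+10n$ other steps. This proves (i).

For (ii) we add one rule. When a single vertex $y$ is inserted into an edge $xx'$ for the first time, Builder stops using the edges $xy$ and $yx'$ in Lemma \ref{switch}. Thus they stay on $C$. From that moment $|C|\ge k+3$, so the left-hand side of \eqref{three} is at least $5$, and three usable edges remain. If $C$ ends with length $n+1$, then the parity of its length has changed, so $y$ exists. Replacing $xyx'$ with the red edge $xx'$ gives a red $C_n$.
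\end{proof}

\section{Proofs of Theorems \ref{cycles} and \ref{paths}}\label{seccycles}

\begin{proof}[Proof of Theorem \ref{cycles}]
By \eqref{formula}, we have $n+k/2-1\le N\le2n$. Moreover, $N\ge2n-1$ if $k$ is odd, and $N\ge2k-1$ if $n$ is odd. Put $n_0=n$ if $n\le k+3$. Otherwise let $n_0$ be the element of $\{k+2,k+3\}$ with the same parity as $n$. Assume that Painter avoids a blue $C_k$.

The first two stages produce a red $C_{n_0}$. If $k<100$, they are not needed. In this case \eqref{formula} shows that $R(C_{n_0},C_k)\le\min\{N,203\}$, and Builder selects all edges on a set of $R(C_{n_0},C_k)$ vertices. So in Stages 1 and 2 we assume that $k\ge100$.

\head{Stage 1.} Builder obtains a red cycle of length at least $n_0$.

By Lemma \ref{long}, he obtains such a cycle or a blue cycle of length at least $k$. In the latter case put $k^*=2\lf k/2\rf+1$. He applies Lemma \ref{short} with the colours exchanged and with $(k,k^*)$ in place of $(n,k)$. This is allowed, since for odd $k$ we have $N\ge2k-1=2k^*-1$. As there is no blue $C_k$, he gets a red cycle of length $k^*$. If $k^*<n_0$, he applies Lemma \ref{grow}(i) with $n_0$ in place of $n$.

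\head{Stage 2.} Builder obtains a red $C_{n_0}$.

We have $n_0-3\le k\le n_0$. If $n_0$ is odd, then so is $n$, and $N\ge2k-1$. Hence he can apply Lemma \ref{short} with $n_0$ in place of $n$.

\head{Stage 3.} Builder obtains a red $C_n$.

If $n_0=n$, there is nothing to do. Otherwise $n_0\ge k+2$ and $n_0\equiv n\pmod2$, and he applies Lemma \ref{grow}(ii).

\smallskip
Each stage lasts $O(N)=O(n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{paths}]
Here $N=n+\lf k/2\rf-1$. If $N<30$, Builder selects all edges, so let $N\ge30$. He imagines two further vertices $\rho$ and $\beta$. All edges at $\rho$ are red and all other edges at $\beta$ are blue. No red cycle contains $\beta$ and no blue cycle contains $\rho$. Hence every monochromatic cycle of length $q$ in the larger board contains a path of the same colour on $q-1$ real vertices.

We have $N+2\ge(n+1)+(k+1)/2-1$. So for $k\ge4$, Lemma \ref{long} gives within $O(n)$ rounds a red cycle of length at least $n+1$ or a blue cycle of length at least $k+1$. For $k\le3$ we have $N+2=n+2=R(C_{n+1},C_4)$, and Theorem \ref{cycles} gives a red $C_{n+1}$ or a blue $C_4$. In each case the real board contains a red $P_n$ or a blue $P_k$.
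\end{proof}

\section{Proof of Theorem \ref{matchings}}\label{secmatch}

Briggs and Cox \cite{bc} cover the board with a properly coloured forest, and pay for each extension of the forest with a binary search. We first set aside most of the vertices at a constant cost per vertex, and use their method only for the rest. The next lemma is a version of their procedure \textsc{TreeExtend}. We include the proof because we need the bound on the number of new edges.

\begin{lemma}[\cite{bc}]\label{tree}
Let $T$ be a properly coloured tree, and let $xy$ be an edge disjoint from $T$ whose colour $\gamma$ does not appear in $T$. Within $1+\log_2|T|$ rounds Builder obtains a properly coloured tree $T'$ with $V(T)\subsetneq V(T')\subseteq V(T)\cup\{x,y\}$. It contains $\gamma$ and all colours of $T$, and it has at most three edges outside $T$.
\end{lemma}

\begin{proof}
Fix a map $\eta\colon V(T)\to\{x,y\}$ that takes different values on adjacent vertices. To \emph{test} $v$, Builder selects $v\eta(v)$. We say that $v$ \emph{points to} its neighbour $v'$ in $T$ if $v\eta(v)$ and $vv'$ have the same colour. If a tested vertex $v$ points to no neighbour, then $T'$ is obtained by adding $v\eta(v)$, and also $xy$ if $v\eta(v)$ does not have colour $\gamma$. If $v$ and $v'$ point to each other, then $T'$ is obtained by replacing $vv'$ with the path $v\,\eta(v)\,\eta(v')\,v'$.

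Builder keeps a subtree $U$, initially $T$, such that for every edge of $T$ leaving $U$ the outer end points to the inner end. He tests a vertex $v$ for which all components of $U-v$ have at most $|U|/2$ vertices. If $v$ points nowhere or points out of $U$, he is in one of the two situations above. Otherwise he replaces $U$ with the component of $U-v$ to which $v$ points.
\end{proof}

Let $m$ and $s$ be as in \eqref{cl}, so that $N=s+m+1$. The case $m=1$ is trivial, so let $m\ge2$. We describe a strategy that takes at most $2100N$ rounds. We assume that during this time no colour $i$ contains $m_i$ disjoint edges, and we reach a contradiction.

Every vertex is \emph{active} or \emph{retired}, and at the beginning all are active. Each retired vertex \emph{owns} a monochromatic star, of which it is the centre and which has at least one leaf. Stars of the same colour are vertex-disjoint, so at most $m_i-1$ stars have colour $i$. A star is either \emph{fixed} or \emph{flexible}. A fixed star is a single edge whose ends stay retired for the rest of the game. A flexible star is created with eight leaves and may lose them later.

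To \emph{release} an active vertex in colour $i$ means to remove it from the star of colour $i$ of which it is a leaf, if there is one. Such a star is necessarily flexible. We call the removal a \emph{loss}. When a flexible star is \emph{discarded}, its centre becomes active again.

\head{Stage 1.} This stage lasts while the number $a$ of active vertices is at least $40\sqrt{mN}$.

Say that two active vertices are \emph{in conflict} if, for some $i$, each of them is a leaf of a star of colour $i$. There are at most
$$\sum_{i=1}^t\binom{8(m_i-1)}2\le32ms\le32mN$$
such pairs. By Tur\'an's theorem there is a conflict-free set of at least
$$\frac{a^2}{a+64mN}\ge\frac{1600}{65}>21$$
active vertices. Builder takes a conflict-free set $K$ of $21$ active vertices and selects all $210$ edges inside $K$.

\head{Case 1.} Some $v\in K$ is incident to eight edges of one colour $i$ inside $K$.

Builder releases the nine vertices of this star in colour $i$. Then he retires $v$, which owns the star as a flexible one.

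\head{Case 2.} There is no such vertex.

Then $K$ contains at most $21\cdot20\cdot6/2=1260$ monochromatic paths with two edges. Since $\binom{21}3=1330$, some triangle $v_1v_2v_3$ has three different colours. For each of its edges, Builder releases both ends in the colour of that edge. Then he retires $v_1,v_2,v_3$, which own the fixed stars $v_1v_2$, $v_2v_3$ and $v_3v_1$, respectively.

\smallskip
After either case he discards every flexible star that has only six leaves left.

Since $K$ is conflict-free, each new star causes at most one loss. So if there are $E$ retirements in total, then there are at most $E$ losses and at most $E/2$ discarded stars. At most $N$ vertices are retired at any time, hence $E\le N+E/2$ and $E\le2N$. Thus Stage 1 takes at most $420N$ rounds. At its end there are fewer than $40\sqrt{mN}$ active vertices, and every flexible star has at least seven leaves.

\head{Stage 2.} No more vertices are retired. Builder grows a properly coloured forest $F$ on active vertices, starting from the empty one. It has at most $m-1$ components, and each of its edges is vertex-disjoint from all stars of the same colour. The active vertices outside $F$ form the \emph{pool}.

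As long as the pool has two vertices $x,y$, Builder makes the following \emph{step}. He selects $xy$, which gets some colour $i$. If $F$ has fewer than $m-1$ components, then $xy$ becomes a new component. Otherwise some component has no edge of colour $i$, for if not, there would be $m\ge m_i$ disjoint edges of this colour. He applies Lemma \ref{tree} to a smallest such component. In both cases he then releases the ends of each new edge of $F$ in the colour of that edge. He discards the stars that have no leaves left, and their centres join the pool.

A step takes at least one vertex from the pool and causes at most six losses. A star is discarded only after at least seven losses in this stage. Hence the number $M$ of steps satisfies $M\le40\sqrt{mN}+6M/7$, that is,
$$M\le280\sqrt{mN}.$$

Next we bound the order of the components. Put $q=N/(m-1)\ge1$. Suppose that a component with more than $2q$ vertices is extended in a step with colour $i$. Then all components with at most $2q$ vertices contain colour $i$, and there are more than $(m-1)/2$ of them. So $m_i-1>(m-1)/2$, which holds for at most $2s/(m-1)\le2q$ colours. A component is extended at most once with each colour, and gains at most two vertices each time. Therefore every component has at most $2q+2+4q\le16N/m$ vertices.

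It follows that a step takes at most $6+\log_2(N/m)$ rounds. Since $6+\log_2z\le6\sqrt z$ for $z\ge1$, Stage 2 takes at most
$$280\sqrt{mN}\cdot6\sqrt{N/m}=1680N$$
rounds.

\medskip
Consider the position after both stages, which together take at most $2100N$ rounds. For each colour $i$, the stars and the edges of $F$ of this colour are pairwise vertex-disjoint, so there are at most $m_i-1$ of them altogether. Hence the number of retired vertices plus the number of edges of $F$ is at most $s$. The forest has at most $m-1$ components and the pool has at most one vertex. Therefore
$$N\le s+(m-1)+1=N-1.$$
This contradiction proves Theorem \ref{matchings}.\qed

\end{document}
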